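\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{example}{Example}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\RP}{{\mathbf {RP}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title{$T$-embeddings of closed $n$-dimensional manifolds in $\R^{3n+o(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Whitney's embedding problem has several variants in which the tangent spaces at different points are required to avoid each other, see \cite{BPSVZ, Gh, G-T, Ha, No, S-T}. The one considered here is due to Ghomi \cite{Gh}: a $C^1$ embedding $f:M^n\to\R^N$ is a {\it $T$-embedding} if the affine spaces $f(u)+df(T_uM)$, $u\in M$, are pairwise disjoint. The model case is the twisted cubic $(x,x^2,x^3)$, whose $n$-th Cartesian power is a $T$-embedded copy of $\R^n$ in $\R^{3n}$. If, in addition, no two tangent spaces contain parallel lines, the embedding is {\it totally skew} \cite{G-T}.

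Ghomi asked for the least possible $N$ and proved that, for a closed manifold, it lies between $2n+1$ and $4n+1$. Stojanovic and Tabachnikov \cite{S-T} showed that the lower bound already holds for $C^2$ discs. The upper bound comes from general position, which even gives a totally skew embedding \cite{G-T}. For totally skew embeddings the coefficient 4 cannot be lowered \cite{BPSVZ}. For $T$-embeddings, as far as we know, neither of the coefficients 2 and 4 has been improved. We show that the correct coefficient is 3. For every $n$ some closed $n$-manifold requires $N\geq 3n$ (Theorem \ref{lower} and Example \ref{ex1} below), and our main result is the matching upper bound.

\begin{theorem} \label{main}
Every closed smooth $n$-dimensional manifold has a $C^\infty$-smooth $T$-embedding in $\R^N$ with $N\leq 3n+5n^{2/3}$.
\end{theorem}

\noindent {\bf Proof}. Let $L\geq 2$ and $K$ be integers such that
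\begin{equation} \label{KL}
2K>3n+\frac nL+\frac{9L^2+8L+3}{2}.
\end{equation}
We shall construct a $T$-embedding of the given manifold $M$ in $\R^{2K+3}$. This suffices. If $n<100$, then $4n+1\leq 3n+5n^{2/3}$ and general position applies \cite[Theorem 1.1]{G-T}. If $n\geq 100$, set $t=n^{1/3}$ and $L=\lfloor t/2\rfloor\geq t/3$. The least $K$ satisfying (\ref{KL}) then has
$$
2K+3\leq 3n+3t^2+\tfrac98t^2+2t+\tfrac{13}2\leq 3n+5t^2 .
$$

The embedding will be
\begin{equation} \label{emb}
f=(e^{i\varphi}s,\ \varphi,\ \varphi^2,\ \varphi^3):M\to\C^K\times\R^3,
\end{equation}
where $s:M\to\C^K$ is a generic polynomial map and $\varphi$ is a real function. We first reduce the choice of $\varphi$ to an interpolation problem along a compact family of subschemes of length 4. Then we show that the members of this family overlap in the pattern of a finite tree, and we use this to solve the problem. Dimension counts for finite schemes are familiar from the study of generic projections \cite{B-E} and of $k$-regular maps \cite{BJJM}. The interpolation step is in the spirit of Gromov's theorem on generic underdetermined linear equations \cite[2.3.8]{Gr}, although we do not use that theorem.

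By the Nash--Tognoli theorem \cite[Ch.~14]{BCR}, $M$ is diffeomorphic to a non-singular real algebraic set. The singular locus of its Zariski closure has no real points, so it can be removed by inverting the sum of the squares of its equations. Thus we may assume that $M\subset\R^D$ is the set of real points of a smooth affine $n$-dimensional variety $X$ over $\R$. Its complexification is denoted by $X_\C$. For a finite subscheme $\eta$ of $X$ or $X_\C$, let $\cO(\eta)$ be its algebra of functions and $|\eta|=\dim\cO(\eta)$ its length. If $\eta$ is supported in $M$, then a smooth function $a$ on $M$ has a restriction $a|_\eta\in\cO(\eta)$, given by Taylor expansion. Subschemes of a fixed length are parameterized by the Hilbert scheme. We use its universal property, its quasi-projectivity, and the properness of the Hilbert--Chow morphism, which sends a subscheme to its support counted with multiplicities \cite{FGA}.

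We start with a crude count of structure constants; see \cite{Po} for finer ones.

\begin{lemma} \label{L1}
The subschemes of $X_\C$ of length $m$ form a family of dimension at most $nm+\binom m3$.
\end{lemma}

\noindent {\bf Proof}. Let $\eta$ have length $k$ and be supported at one point $x$. The maximal ideal of $\cO(\eta)$ is nilpotent, so it has a basis $e_1,\dots,e_{k-1}$ such that, for $i\leq j$, the product $e_ie_j$ is a combination of the $e_l$ with $l>j$. This multiplication table has $\binom k3$ coefficients. The scheme $\eta$ is determined by $x$, by the table, and by the images of $n$ local coordinates centered at $x$. This makes $nk+\binom k3$ parameters. For a general scheme, add up over the points of its support. \proofend

Let $s=(s_1,\dots,s_K)$ be complex polynomials and $\bar s$ the polynomials with conjugate coefficients. A {\it relation} on a finite scheme $\eta\subset X_\C$ is a complex linear functional on $\cO(\eta)$ that annihilates all $s_j$. Let $r(\eta)$ be the dimension of the space of relations, and let $\bar r(\eta)$ be the same number for $\bar s$. For a real scheme these notions refer to its complexification, and then $r=\bar r$.

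\begin{lemma} \label{L2}
One can choose $s$ with the following property. If $1\leq \ell\leq L$ and a finite scheme $\eta\subset X_\C$ has $r(\eta)\geq\ell$ and $\bar r(\eta)\geq\ell$, then $|\eta|\geq 3\ell+1$. For $\ell=L$ this inequality is strict.
\end{lemma}

\noindent {\bf Proof}. Let $V$ be the space of complex polynomials of degree at most $3L$. It maps onto $\cO(\eta)$ whenever $m=|\eta|\leq 3L+1$. For a fixed $\eta$ with $m\geq \ell$, consider the pairs $(s,s')\in V^K\times V^K$ for which both restrictions to $\eta$ have rank at most $m-\ell$. They form a subvariety of codimension $2\ell(K-m+\ell)$. Now let $\eta$ vary. By Lemma \ref{L1}, these pairs stay in a proper subvariety provided that
$$
2\ell(K-m+\ell)>nm+\binom m3 .
$$
For $m=3\ell$ this reads $2K>3n+(9\ell^2-\ell+2)/2$, which follows from (\ref{KL}). Hence it holds for all $m\leq 3\ell$. For $\ell=L$ and $m=3L+1$ it is exactly (\ref{KL}). The pairs $(s,\bar s)$ are a real form of $V^K\times V^K$ and are therefore Zariski dense, so one of them avoids these finitely many subvarieties. \proofend

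Fix such a map $s$. Taking $\ell=1$, we see that {\it a real scheme of length at most $3$ carries no non-zero relation}. In particular, $s$ is an embedding of $M$, and so is the map (\ref{emb}) for every smooth $\varphi$.

\begin{lemma} \label{L3}
If the tangent spaces of $f$ at points $u\neq v$ intersect, then there are $y\in T_uM$, $z\in T_vM$ and $\alpha\in\R$ such that
\begin{equation} \label{bad}
(1+i\alpha)\big(s(u)-s(v)\big)+ds(y)-ds(z)=0
\end{equation}
and $d\varphi(y)=\alpha$.
\end{lemma}

\noindent {\bf Proof}. Let $f(u)+df(y)=f(v)+df(z)$. Since the twisted cubic is $T$-embedded, the last three coordinates give $\varphi(u)=\varphi(v)$ and $d\varphi(y)=d\varphi(z)$. Call the latter number $\alpha$, and divide the remaining coordinates by $e^{i\varphi(u)}$. \proofend

Equation (\ref{bad}) does not involve $\varphi$. Consider any solution of it with $u\neq v$. The functional
\begin{equation} \label{mu}
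\mu(a)=(1+i\alpha)\big(a(u)-a(v)\big)+da(y)-da(z)
\end{equation}
annihilates $s$, so $y\neq0$ and $z\neq 0$. The two tangent vectors therefore define a real scheme $\xi$ of length 4, with
$$
\cO(\xi)=\R[\eps_1]/(\eps_1^2)\times\R[\eps_2]/(\eps_2^2),\quad
a|_\xi=\big(a(u)+da(y)\eps_1,\ a(v)+da(z)\eps_2\big).
$$
Call such schemes {\it bad}.

In the Hilbert scheme of length 4 subschemes of $X$, choose an affine open set $H$ that contains all real points; it is again obtained by removing the zeros of a sum of squares. Embed $H$ in an affine space, so that its real points lie in $\R^E$. Let $\Sigma\subset\R^E$ be the closure of the set of bad schemes in the usual topology. Since $M$ is compact and the Hilbert--Chow morphism is proper, $\Sigma$ is compact, and each $\xi\in\Sigma$ is supported in $M$. The next lemma controls what happens when $u$ and $v$ collide.

\begin{lemma} \label{L4}
Every $\xi\in\Sigma$ carries a non-zero relation $\mu$, unique up to a factor. The bilinear form $\mu(ab)$ on $\cO(\xi)\otimes\C$ is non-degenerate.
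\end{lemma}

\noindent {\bf Proof}. The scheme $\xi$ contains a real subscheme of length 3, which has no relations. Hence $r(\xi)\leq1$. Take bad schemes $\xi_j\to\xi$, supported at points $u_j,v_j$. Let $\mu_j$ be their relations (\ref{mu}), normalized by positive real factors. After passing to a subsequence, we may assume that $u_j\to u$, $v_j\to v$, and $\mu_j$ tends to a non-zero relation $\mu$ on $\xi$.

Suppose that the form is degenerate. Its kernel is a non-zero ideal annihilated by $\mu$. If $u\neq v$, then $\xi$ is the union of two real schemes of length 2, and every ideal in $\cO(\xi)\otimes\C$ is real. Then $\mu$ is a relation on a real scheme of length at most 3, which is impossible.

Let $u=v$, and let $\fm$ be the maximal ideal of $u$ on $X_\C$. Now $\mu$ factors through a local algebra of dimension at most 3. Therefore $\mu(\fm^3)=0$, and the form $Q(a,b)=\mu(ab)$ on $\fm/\fm^2$ has rank at most 1. We may assume that the unit vectors $(u_j-v_j)/|u_j-v_j|$ tend to a vector $h\in T_uM$. The imaginary part of $\mu_j$ is a multiple of the divided difference $(a(u_j)-a(v_j))/|u_j-v_j|$. Hence $\im\mu$ is a multiple of the derivative $\partial_h$ at $u$.

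An affine function $a$ with $a(u)=\partial_ha=0$ is a limit of affine functions $a_j$ vanishing at $u_j$ and $v_j$. Since $\mu_j(a_j^2)=0$, we get $Q(a,a)=0$. As $Q$ has rank at most 1, it follows that $Q(a,b)$ is a constant multiple of $\partial_ha\cdot\partial_hb$. Consequently, the real polynomials $a$ with
$$
a(u)=\partial_ha=\re\mu(a)=0
$$
form an ideal. It has codimension at most 3 and is annihilated by $\mu$, which is again impossible. \proofend

\begin{lemma} \label{L5}
There is a smooth real function $\Phi$ on $\R^E\times\R^D$ with the following property. For every solution of (\ref{bad}) with $u\neq v$, and the corresponding bad scheme $\xi$,
$$
\Phi(\xi,\cdot)|_\xi=(\alpha+\beta)(\eps_1+\eps_2)\quad\mbox{with}\quad\beta>0.
$$
\end{lemma}

\noindent {\bf Proof}. For $\xi\in\Sigma$ and $a\in\cO(\xi)\otimes\C$, let $\Tr a$ be the trace of multiplication by $a$, and let $\bar\mu(a)=\overline{\mu(\bar a)}$. By Lemma \ref{L4}, there are unique elements $\omega,\tau\in\cO(\xi)\otimes\C$ such that, for all $a$,
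$$
\bar\mu(a)=\mu(\omega a),\qquad \Tr a=\mu(\tau a).
$$
If $\xi$ is bad and $\mu$ is given by (\ref{mu}), then $\mu(\eps_1a)=a(u)$ and $\mu(\eps_2a)=-a(v)$. Hence
$$
\omega=1-2i\alpha(\eps_1+\eps_2),\qquad \tau=2(\eps_1-\eps_2).
$$

Near a given point of $\Sigma$, choose four polynomials that form a basis of each $\cO(\xi)$. In this basis $\mu$ is given by $3\times3$ minors of the matrix of $s|_\xi$, and $\omega,\tau$ are given by Cramer's rule. So their coefficients are rational functions of $\xi$ with non-vanishing denominators. Rescaling $\mu$ multiplies $\omega$ by a number of modulus 1. Thus $|\Tr\omega|=4$ for bad schemes and, by continuity, on all of $\Sigma$.

Let $x_1,\dots,x_D$ be the coordinates in $\R^D$. Put $\hat x_j=x_j|_\xi-\frac14\Tr (x_j|_\xi)$ and
$$
\sigma(\xi)=-2\im\frac{\omega}{\Tr\omega}
+\re\sum_{j=1}^D\mu\Big(\tfrac34\Tr(\hat x_j^2)\,\hat x_j-\hat x_j^3\Big)\,\tau\hat x_j\ \in\ \cO(\xi).
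$$
This does not depend on the scaling of $\mu$. By the previous paragraph, locally on $\Sigma$ it has the form $\Phi(\xi,\cdot)|_\xi$ with $\Phi$ smooth. A partition of unity in $\R^E$ gives a single $\Phi$ for all of $\Sigma$.

For a bad scheme put $\gamma_j=(x_j(u)-x_j(v))/2$, so that $\hat x_j$ has the values $\gamma_j$ and $-\gamma_j$ at $u$ and $v$. The argument of $\mu$ above is $3\gamma_j^2\hat x_j-\hat x_j^3$. It has zero derivative at $u$ and $v$ and takes the values $\pm2\gamma_j^3$ there, so $\mu$ sends it to $4(1+i\alpha)\gamma_j^3$. Also $\tau\hat x_j=2\gamma_j(\eps_1+\eps_2)$. This gives the required formula with $\beta=8\sum\gamma_j^4>0$. \proofend

It remains to find a smooth real function $\varphi$ on $M$ such that
\begin{equation} \label{interp}
\varphi|_\xi-\Phi(\xi,\cdot)|_\xi\ \in\ \R\cdot1\subset\cO(\xi)\qquad\mbox{for all }\xi\in\Sigma.
\end{equation}
Indeed, such a function has $d\varphi(y)=\alpha+\beta\neq\alpha$ for every solution of (\ref{bad}) with $u\ne v$, and then $f$ is a $T$-embedding by Lemma \ref{L3}.

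The difficulty in (\ref{interp}) is that different schemes $\xi$ may overlap, and may do so infinitesimally. To describe this, let $S\subset H$ be the closed subscheme defined by the real and imaginary parts of the $4\times4$ minors of $s|_\xi$. Then $\Sigma$ is a set of real points of $S$. Let $W\subset S\times X$ be the universal family, with projections $p:W\to S$ and $\pi:W\to X$. The compact set $\Gamma=p^{-1}(\Sigma)$ consists of the pairs $(\xi,x)$ with $\xi\in\Sigma$ and $x$ in the support of $\xi$.

To a finite subscheme $\zeta$ of $S$ or $S_\C$ we assign three algebras:
$$
C=\cO(p^{-1}\zeta),\qquad B=\cO(\zeta)\subset C,\qquad A=\cO(\eta(\zeta))\subset C.
$$
Here $\eta(\zeta)$ is the scheme-theoretic image of $p^{-1}\zeta$ under $\pi$. In other words, $A$ consists of the restrictions of polynomials on $X$. The algebra $C$ is a free $B$-module of rank 4.

\begin{lemma} \label{L6}
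Let $\zeta\subset S_\C$ be supported in $\Sigma$ and have length $\ell$, where $1\leq\ell\leq L$. Then $|\eta(\zeta)|\geq3\ell+1$. For $\ell=L$ this inequality is strict.
\end{lemma}

\noindent {\bf Proof}. The $4\times4$ minors of the map $B^K\to C$ defined by $s$ vanish, and at each point of $\zeta$ some $3\times 3$ minor does not. So the cokernel is free of rank 1, and we obtain a $B$-linear surjection $\mu:C\to B$ that annihilates $s$. By Lemma \ref{L4}, the determinant of the $B$-bilinear form $\mu(cc')$ is invertible. In the same way, $\bar s$ defines a map $\mu':C\to B$.

We prove by induction on $\ell$ that $\mu(A)=\mu'(A)=B$. This gives $r(\eta(\zeta))\geq\ell$ and $\bar r(\eta(\zeta))\geq\ell$, and the lemma then follows from Lemma \ref{L2}. The two maps are treated alike, so consider $\mu$.

Suppose that a non-zero linear functional $\lambda$ on $B$ annihilates $\mu(A)$. By the induction hypothesis, $\mu(A)$ maps onto every proper quotient algebra of $B$. Hence $\lambda$ annihilates no non-zero ideal of $B$. For $0\neq c\in C$, the set $\mu(cC)$ is a non-zero ideal, so the $\C$-bilinear form $\lambda(\mu(cc'))$ on $C$ is non-degenerate. The subalgebra $A$ is isotropic for this form. Therefore $\dim A\leq2\ell$.

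On the other hand, $\dim A\geq4$, so $\ell\geq2$. The lemma for a subscheme of $\zeta$ of length $\ell-1$ gives $\dim A\geq3\ell-2$. The only possibility left is $\ell=2$ and $\dim A=4$. Then $p^{-1}\zeta=\zeta\times\eta(\zeta)$, since the left side is contained in the right side and both have length 8. Thus the universal family is constant over $\zeta$, and the inclusion of $\zeta$ in the Hilbert scheme factors through a point. This contradicts $|\zeta|=2$. \proofend

The number $3\ell+1$ counts the points in a tree of $\ell$ quadruples, each attached to the preceding ones at one point. The next lemma builds such a tree of schemes.

\begin{lemma} \label{L7}
For every $\xi_0\in\Sigma$ there is a chain $\{\xi_0\}=\zeta_1\subset\dots\subset\zeta_\ell$ of finite real subschemes of $S$, supported in $\Sigma$, with the following properties, where $A_j,B_j,C_j$ are the algebras assigned to $\zeta_j$.

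{\rm (a)} The kernel of $C_{j+1}\to C_j$ has the form $bC_{j+1}=\fa+\R b$, where $b\in B_{j+1}$ and $\fa$ is an ideal of $C_{j+1}$ contained in $A_{j+1}$.

{\rm (b)} The subschemes $\pi^{-1}\eta(\zeta_\ell)$ and $p^{-1}\zeta_\ell$ of $W$ have the same ideal in the local ring of every point of $\Gamma$.
\end{lemma}

\noindent {\bf Proof}. Suppose that $\zeta_j$ has been constructed, with $|\zeta_j|=j<L$ and $|\eta(\zeta_j)|=3j+1$. These conditions hold for $j=1$. If (b) holds for $\zeta_j$, we stop. Otherwise, at some point of $\Gamma$, the ideal of $\pi^{-1}\eta(\zeta_j)$ is strictly smaller than that of $p^{-1}\zeta_j$. This point is real. By Nakayama's lemma, there is an intermediate ideal of codimension 1 in the larger one. It defines a finite scheme $Y$ with
$$
p^{-1}\zeta_j\subset Y\subset\pi^{-1}\eta(\zeta_j),\qquad |Y|=4j+1 .
$$

Let $\zeta_{j+1}$ be the scheme-theoretic image of $Y$ in $S$. The kernel of $B_{j+1}\to B_j$ is non-zero because $Y\not\subset p^{-1}\zeta_j$, and it embeds in the 1-dimensional kernel of $\cO(Y)\to C_j$. So it is spanned by one element $b$, which is non-zero on $Y$, and $|\zeta_{j+1}|=j+1$.

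Let $\fa$ be the ideal of $Y$ in $C_{j+1}$. It has dimension 3 and does not contain $b$. Hence the 4-dimensional kernel $bC_{j+1}$ of $C_{j+1}\to C_j$ equals $\fa+\R b$. The kernel of $A_{j+1}\to A_j$ vanishes on $Y$, so it lies in $\fa$ and $\dim A_{j+1}\leq3j+4$. By Lemma \ref{L6}, equality holds and $j+1<L$. Equality means that this kernel is all of $\fa$, which proves (a). Since $j$ stays below $L$, the construction terminates. \proofend

Fix $\xi_0$ and such a chain. Write $\zeta=\zeta_\ell$ and $\eta=\eta(\zeta)$, and let $A,B,C$ be the corresponding algebras.

\begin{lemma} \label{L8}
Let $P$ be a $C$-module with an $A$-submodule $P_A$ and a $B$-submodule $P_B$, each of which generates $P$ over $C$. Let $G=P_A\cap P_B$. Then $P=P_A+P_B$ and $P_A=AG$. In particular, $G$ generates $P$ over $C$.
\end{lemma}

\noindent {\bf Proof}. We use only property (a), and argue by induction on $\ell$. For $\ell=1$ we have $A=C$, so $P_A=P$ and the claim is clear. For $\ell>1$, let $\fb=bC=\fa+\R b$ be the kernel of $C\to C_{\ell-1}$. Then
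$$
\fa P=\fa P_A\subset P_A,\qquad \fb P=\fb P_B=\fa P+bP_B\subset P_A+P_B .
$$
The induction hypothesis for $P/\fb P$ now gives $P=P_A+P_B$.

Let $x\in P_A$ and $y\in P_B$ be congruent modulo $\fb P$. Write $x-y=x'+y'$ with $x'\in\fa P$ and $y'\in bP_B$. Then $x-x'=y+y'\in G$. So $G$ maps onto the intersection of the images of $P_A$ and $P_B$ in $P/\fb P$. By induction, every element of $P_A$ is a sum of three terms, from $AG$, $\fa P$ and $bP_B$. The first two lie in $P_A$, so the third lies in $G$. Thus
$$
P_A=AG+\fa P,\qquad\mbox{and hence}\qquad \fb P=\fb P_A\subset bG+\fa P .
$$
Write an element $y\in bP_B$ as $bg+x'$ with $g\in G$ and $x'\in\fa P$. Then $x'=y-bg\in G$, so $bP_B\subset CG$. It follows that $\fa P\subset\fb P=C\,bP_B\subset CG$, and therefore $P=CP_A=CG$. Finally, $\fa P=\fa G\subset AG$, which gives $P_A=AG$. \proofend

To pass from finite schemes to smooth functions, we use the Malgrange preparation theorem \cite[Ch.~IV]{G-G} in the following form. Let $P$ be a finitely generated module over the ring of smooth germs along a finite subset of a Euclidean space, and let $t=(t_1,\dots,t_k)$ be germs vanishing on this subset. If $\nu_1,\dots,\nu_d\in P$ span $P/(t)P$ over $\R$, then every element of $P$ is a sum $\sum h_i(t)\nu_i$, where the $h_i$ are smooth germs at $0\in\R^k$. (The case of a finite set follows from that of one point by taking direct sums and applying Nakayama's lemma.)

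Let $Z\subset\R^E\times\R^D$ be the support of $p^{-1}\zeta$, and let $F\subset M$ be the support of $\eta$. Let $R$ be the ring of smooth germs along $Z$, taken modulo the ideal generated by the equations of $W$. Let $J$ be the ideal of $p^{-1}\zeta$ in the coordinate ring of $W$. By Taylor's formula, every element of $R$ is congruent to a polynomial modulo $JR$. Hence $C$ maps onto $R/JR$, and $J/J^2$ maps onto $JR/J^2R$.

\begin{lemma} \label{L9}
For some $k$, there are smooth $\R^k$-valued germs $q(x)$ along $F\subset\R^D$ and $q'(\xi)$ along the support of $\zeta$ in $\R^E$, such that $q=q'$ in $R^k$ and the components of $q$ generate $JR$.
\end{lemma}

\noindent {\bf Proof}. Let $I_\eta$ and $I_\zeta$ be the ideals of $\eta\subset X$ and $\zeta\subset S$. Each of them generates the $C$-module $J/J^2$; for $I_\eta$ this is Lemma \ref{L7}(b). Apply Lemma \ref{L8} to their images. We obtain a basis $\nu_1,\dots,\nu_d$ of $J/J^2$ such that, for some $m$, we have $\nu_i\in I_\eta$ for $i\leq m$ and $\nu_i\in I_\zeta$ for $i>m$. We also obtain vectors $g=(g_1,\dots,g_k)$ and $g'=(g_1',\dots,g_k')$, with components in $I_\eta$ and $I_\zeta$ respectively, such that $g\equiv g'$ modulo $J^2$ and the components of $g$ generate $J/J^2$. By Nakayama's lemma, they generate $JR$. We shall correct $g$ and $g'$ so that they become equal.

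Introduce parameters $c=(c_1,\dots,c_d)$ with $c_i\in\R^k$. Let $\hat R$ be the ring of smooth germs in the variables $(\xi,x,c)$ along $Z\times\{0\}$, again modulo the equations of $W$. Put
$$
t=g+\sum_{i\leq m}\nu_ic_i,\qquad t'=g'-\sum_{i>m}\nu_ic_i .
$$
By Nakayama's lemma, the components of $t$ generate $J\hat R$. Therefore the $\nu_i$ span $J\hat R/(t,c)J\hat R$. By the preparation theorem, each element of $J\hat R$ is a combination of the $\nu_i$ whose coefficients are smooth functions of $(t,c)$. The components of $g-g'$ lie in $J^2\hat R=\sum_l t_lJ\hat R$. Hence there are smooth $\R^k$-valued germs $h_i$, with $h_i(0,c)=0$, such that $g-g'=\sum\nu_ih_i(t,c)$. In other words,
\begin{equation} \label{diff}
t-t'=\sum_{i=1}^d\nu_i\,\big(c_i+h_i(t,c)\big)\qquad\mbox{in }\hat R^k.
\end{equation}

For an independent variable $\theta\in\R^k$, the equations $c_i+h_i(\theta,c)=0$ have a smooth solution $c=c(\theta)$ with $c(0)=0$, by the implicit function theorem. The same theorem provides germs $q(x)$ and $q'(\xi)$, vanishing on $F$ and on the support of $\zeta$, such that
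$$
q=g+\sum_{i\leq m}\nu_i\,c_i(q),\qquad q'=g'-\sum_{i>m}\nu_i\,c_i(q').
$$
Substitute $c=c(q(x))$ in (\ref{diff}). Then $t$ becomes $q$, so the components of $q$ generate $JR$. The right side becomes zero, so $q=g'-\sum_{i>m}\nu_ic_i(q)$ in $R^k$. Subtracting the equation for $q'$ and using Hadamard's lemma, we get
$$
q-q'=-\sum_{i>m}\nu_i\big(c_i(q)-c_i(q')\big)=\Lambda\,(q-q'),
$$
where the matrix $\Lambda$ vanishes on $Z$. Since ${\rm Id}-\Lambda$ is invertible, $q=q'$ in $R^k$. \proofend

Functions of $q$ are constant on each nearby scheme $\xi\in\Sigma$. They provide both a local solution of (\ref{interp}) and a way to cut it off.

\begin{lemma} \label{L10}
There are smooth functions $\rho\geq0$ and $\psi$ on $M$ such that, for every $\xi\in\Sigma$, the restriction $\rho|_\xi$ is a constant $\rho(\xi)$ and
$$
\psi|_\xi-\rho(\xi)\,\Phi(\xi,\cdot)|_\xi\in\R\cdot1 .
$$
Moreover, $\rho(\xi_0)>0$.
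\end{lemma}

\noindent {\bf Proof}. Lemma \ref{L8} with $P=C$ gives $C=A+B$. Thus $R/(q)R$ is spanned by finitely many polynomials, each depending only on $x$ or only on $\xi$. By the preparation theorem, the germ of $\Phi$ is a combination of these polynomials with coefficients that are smooth functions of $q$. In the terms of the second kind, replace $q$ by $q'$. We obtain
$$
\Phi(\xi,x)=\varphi_0(x)+\varphi_1(\xi)\qquad\mbox{in }R .
$$
Therefore $Z$ has a neighborhood $\Omega$ in $\Gamma$ such that, for $(\xi,x)\in\Omega$, the identities
\begin{equation} \label{local}
q=q'(\xi),\qquad \Phi(\xi,\cdot)=\varphi_0+\varphi_1(\xi)
\end{equation}
hold in the local ring of the scheme $\xi$ at the point $x$. Since $q$ generates $JR$, we may also assume that $q(x)\neq0$ for $(\xi,x)\in\Omega\setminus Z$.

By Lemma \ref{L7}(b), the only points $(\xi,x)\in\Gamma$ with $x\in F$ are those of $Z$. Since $\Gamma$ is compact, $F$ has a compact neighborhood $U$ in $M$, inside the domains of $q$ and $\varphi_0$, such that all $(\xi,x)\in\Gamma$ with $x\in U$ lie in $\Omega$. Take a smooth function $\kappa\geq0$ on $M$, supported in $U$ and equal to 1 on an open set $U_0\supset F$. Let $\Sigma_0$ be the set of $\xi\in\Sigma$ supported in $U_0$. It is open in $\Sigma$ and contains the support of $\zeta$. The set
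$$
\{(\xi,x)\in\Gamma:\ x\in U,\ \xi\notin\Sigma_0\}
$$
is compact and lies in $\Omega\setminus Z$, so $|q(x)|>\delta$ on it for some $\delta>0$.

Let $\chi\geq0$ be a smooth function on $\R^k$, supported in the ball of radius $\delta$ about the origin, with $\chi(0)>0$. Put $\rho=\kappa\,\chi(q)$ and $\psi=\rho\,\varphi_0$, extended by zero. If $\xi\in\Sigma\setminus\Sigma_0$, both functions vanish near the support of $\xi$. If $\xi\in\Sigma_0$, then (\ref{local}) holds at every point of the support of $\xi$, and the claim follows with $\rho(\xi)=\chi(q'(\xi))$. In particular, $\rho(\xi_0)=\chi(0)>0$. \proofend

Now let $\xi_0$ vary. By compactness of $\Sigma$, there are finitely many pairs $(\rho_j,\psi_j)$ as in Lemma \ref{L10} such that $\sum\rho_j$ is positive on the compact set $\pi(\Gamma)$. Let $\varphi$ be a smooth function on $M$ that equals $\sum\psi_j/\sum\rho_j$ near $\pi(\Gamma)$. The denominator is a positive constant on each $\xi\in\Sigma$, so $\varphi$ satisfies (\ref{interp}). Theorem \ref{main} is proved. \proofend

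We turn to the lower bound, which is an application of a classical non-embedding theorem of Thom. Cohomology is taken with coefficients in $\Z_2$. Let $w$ be the total Stiefel--Whitney class of $M$, and let $\bar w=w^{-1}=\sum\bar w_k$.

\begin{theorem} \label{lower}
Let $M^n$ be a closed manifold with $\bar w_k^2\neq0$ for some $k\geq1$. If $M$ has a $C^1$-smooth $T$-embedding in $\R^N$, then $N\geq2n+2k+1$.
\end{theorem}

\noindent {\bf Proof}. Let $\Sq^{-1}$ be the inverse of the total Steenrod square. Thom's theorem (\cite{Th}, see also \cite[Ch.~III]{S-E}) says that if a compact polyhedron $Y$ embeds topologically in $S^m$, then for every $j>0$ the component $H^{m-2j}(Y)\to H^{m-j}(Y)$ of $\Sq^{-1}$ is zero.

For a $T$-embedding $f$, the map $(u,y)\mapsto f(u)+df(y)$ from $TM$ to $\R^N$ is continuous and injective. It is proper because $M$ is compact. Hence it extends to a topological embedding of the Thom space $Y$ of $TM$ in $S^N$.

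Let $U\in H^n(Y)$ be the Thom class. By Poincar\'e duality, there is a class $x\in H^{n-2k}(M)$ with $\langle\bar w_k^2x,[M]\rangle=1$. Write $\Sq^{-1}(Ux)=Ux'$ with $x'\in H^*(M)$. Since $\Sq U=Uw$, we have $x=w\Sq x'$. Wu's formula gives $\langle a,[M]\rangle=\langle\bar w\Sq a,[M]\rangle$ for all $a\in H^*(M)$. Therefore
$$
\langle x',[M]\rangle=\langle\bar w^2x,[M]\rangle=\langle\bar w_k^2x,[M]\rangle=1 .
$$
So the component $H^{2n-2k}(Y)\to H^{2n}(Y)$ of $\Sq^{-1}$ is non-zero. By Thom's theorem with $j=2k$, the space $Y$ does not embed in $S^{2n+2k}$. \proofend

Two examples show what the theorems give together. The first establishes that the coefficient 3 is optimal.

\begin{example} \label{ex1}
{\rm Let $M$ be the product of $k$ projective planes, so that $n=2k$. Then $\bar w=(1+x_1)\cdots(1+x_k)$, where $x_j$ generates the cohomology of the $j$-th factor, and $\bar w_k^2=x_1^2\cdots x_k^2\neq0$. Hence a $T$-embedding of $M$ requires $N\geq3n+1$. For $M\times S^1$, of dimension $n=2k+1$, the same class gives $N\geq3n$. The circle itself requires $N\geq4$ \cite{Gh}.

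Let $N_T(n)$ be the least $N$ such that every closed $n$-manifold has a $T$-embedding in $\R^N$. In each smoothness class from $C^1$ to $C^\infty$, and for every $n\geq1$, we obtain
$$
3n\leq N_T(n)\leq3n+5n^{2/3}.
$$
The exact value is not determined here. In particular, we do not know whether $3n+1$ dimensions always suffice.
}
\end{example}

The second example shows that allowing parallel tangent lines can save, asymptotically, a quarter of the dimensions.

\begin{example} \label{ex2}
{\rm Let $n\geq2$ be a power of 2. Then $\bar w(\RP^n)=1+x+\dots+x^{n-1}$ and $\bar w_{n/2}^2=x^n\neq0$. The least dimension of a $T$-embedding of $\RP^n$ therefore lies between $3n+1$ and $3n+5n^{2/3}$. A totally skew embedding of $\RP^n$ needs at least $4n-1$ dimensions \cite{BPSVZ}. So, for large $n$, some tangent spaces of the embedding given by Theorem \ref{main} must meet in $\RP^N$, and all their common points lie in the hyperplane at infinity.
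}
\end{example}

\end{document}
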